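\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}

\title{A monomial basis for the skein module\\ of a torus knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of March\'e's theorem: the Kauffman skein module of a torus knot complement is free, and specializes at $A=-1$ to the algebra of functions on the character variety. The proof works over $\Z[A^{\pm1}]$ and gives a basis made of monomials in three curves.
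\end{abstract}

The Kauffman skein module $S(M)$ of an oriented 3-manifold, due to J.~Przytycki and V.~Turaev, is a deformation of the algebra $\C[\chi(M)]$ of regular functions on the $\SL$-character variety. By the work of D.~Bullock and of J.~Przytycki and A.~Sikora \cite{bul97,ps}, one recovers this algebra by setting $A=-1$ and dividing by the nilpotent elements. It is then natural to ask when the module is free and when there are no nilpotents.

Freeness was proved for the complements of $(2,2n+1)$-torus knots, twist knots and two-bridge knots in \cite{bul95,bl,le}, and more recently for a family of Seifert manifolds over the disc in \cite{lsw}. These papers add a 2-handle to a handlebody and keep track of all the resulting relations. To our knowledge, the only treatment of all torus knots is that of J.~March\'e \cite{mar}. We prove his theorem in the following explicit form, where $x,y,z$ are the three curves of Figure~\ref{pants}.

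\begin{theorem}\label{main}
Let $X$ be the complement of the $(p,q)$-torus knot. The monomials
$$\B=\{x^ay^b:\ a<q\}\ \cup\ \{x^ay^bz^k:\ k\ge1,\ pa+qb<pq-p-q\}$$
form a basis of $S(X)$ over $\Z[A^{\pm1}]$, and their trace functions form a basis of $\C[\chi(X)]$. Hence $S(X)\otimes\C$ is isomorphic to $\C[A^{\pm1}]\otimes\C[\chi(X)]$, and its specialization at $A=-1$ has no nonzero nilpotent element.
\end{theorem}

From \cite{mar} we keep the idea of counting intersections with the essential annulus, the leading term of a braid, and the use of abelian characters to separate monomials. The technical core of that paper is a computation of relative skein modules of solid tori and of a rotation acting on them. We replace it by the slide of a single strand along the annulus, which expresses any monomial outside $\B$ through smaller ones. Eliminating monomials by slides is the method of \cite{bul95,bl}, and a relation of the same shape as ours appears in \cite{lsw} for exceptional fibers of type $(n,1)$. On the side of characters, we need no description of the variety, no trace identities and no Fourier transform: we count the zeros of one polynomial.

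In the arXiv version of \cite{mar}, which is the one we follow, independence over Laurent polynomials is inferred from independence at $A=-1$. This inference requires the absence of $(A+1)$-torsion, as the module $\C[A^{\pm1}]/(A+1)$ shows (compare \cite[Proposition 3.3]{dks}), and we did not find that point addressed there. We therefore prove independence directly, with colored Jones polynomials. Quantum invariants were used to detect skeins by P.~Gilmer and G.~Masbaum \cite{gm}. The formula we need is the cabling formula of \cite{rj,mor}, and the theta series it produces are those attached to torus knots by K.~Hikami and A.~Kirillov \cite{hk}.

Section 1 fixes the notation. Section 2 shows that $\B$ generates and Section 3 that its trace functions are independent; these two sections replace the whole argument of \cite{mar}. Section 4 contains the additional step and concludes.

\section{Settings}

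Put $\Lambda=\Z[A^{\pm1}]$. The $\Lambda$-module $S(M)$ is generated by the isotopy classes of banded links in $M$, subject to the Kauffman relations. Twisting a band multiplies a link by a power of $-A^3$, so we do not specify bands when a unit does not matter. Taking a mirror image exchanges $A$ and $A^{-1}$. We may thus assume that the coprime integers $p,q$ are positive and orient $S^3$ as we like.

Write $S^3$ as the union of two solid tori $V_1,V_2$, fibered in meridian discs by angles $\theta_r:V_r\to\R/\Z$. The torus knot $K$ lies on their common boundary and winds $q$ times along $V_1$ and $p$ times along $V_2$. Removing a neighborhood of $K$ from this torus leaves an annulus $R$, and $X$ is obtained by gluing $V_1$ to $V_2$ along $R$ only. After an isotopy of the fibrations we have $R=\R/\Z\times[0,1]$, where the first coordinate $t$ satisfies $\theta_1=qt$ and $\theta_2=pt$. We denote the core of $R$ by $c$. The positive generators $u,v$ of $\pi_1(V_1),\pi_1(V_2)$ give $\pi_1(X)=\langle u,v\mid u^q=v^p\rangle$.

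Fix $\epsilon>0$ with $p\epsilon,q\epsilon<1/4$ and let $D\subset R$ be the disc $|t|\le\epsilon$. A link in $X$ which meets $R$ only inside $D$ is a link in the handlebody $H=V_1\cup_DV_2$. Any link transverse to $R$ can be put in this position by sliding its intersection points along $R$, which does not change their number.

Write $V_r=P_r\times[0,1]$, where $P_r$ is an annulus with angular coordinate $\theta_r$, untwisted in $S^3$, in such a way that $D=d\times[0,1]$ for an arc $d$ in the outer boundary of $P_r$. Then $H=P\times[0,1]$, where $P=P_1\cup_dP_2$ is a disc with two holes. Let $d_r\subset P_r$ be the radial segment $\theta_r=1/2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[fill=gray!12,rounded corners=26pt] (-4.6,-2) rectangle (4.6,2);
\draw[fill=white] (-2,0) circle (0.4);
\draw[fill=white] (2,0) circle (0.4);
\draw[thick] (-2,0) circle (0.85);
\draw[thick] (2,0) circle (0.85);
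\draw[thick,rounded corners=20pt] (-4.1,-1.55) rectangle (4.1,1.55);
\draw[dashed,->] (0,-2)--(0,2) node[above]{$t$};
\draw[dashed] (-4.6,0)--(-2.4,0);
\draw[dashed] (2.4,0)--(4.6,0);
\node at (-1.1,0.75) {$x$};
\node at (1.1,0.75) {$y$};
\node at (-0.7,-1.3) {$z$};
\node at (0.25,-0.5) {$d$};
\node at (-3.45,0.3) {$d_1$};
\node at (3.45,0.3) {$d_2$};
\end{tikzpicture}
\caption{The surface $P$}\label{pants}
\end{figure}

The curves $x,y,z$ parallel to the two holes and to the outer boundary represent $u$, $v$ and $uv^{-1}$. The \emph{monomial} $x^ay^bz^k$, for $a,b,k\ge0$, consists of parallel copies of these curves banded along $P$. Its \emph{weight} is $pa+qb$. Since $p$ and $q$ are coprime, the monomials $x^ay^b$ with $a<q$ have distinct weights. We well-order the monomials lexicographically by the triple
$$(k,\ pa+qb,\ a),$$
and we denote by $\B_k$ the set of monomials in $\B$ of degree at most $k$ in $z$.

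\section{Generators of the skein module}

A link $L\subset H$ has \emph{type} $(n_1,n_2,k)$ if its projection to $P$ crosses $d_1,d_2,d$ in $n_1,n_2,2k$ points respectively. We call $L$ \emph{monotone} if, for $r=1,2$, the components of $L\cap V_r$ can be oriented so that $\theta_r$ increases strictly along them and each arc goes from a point of $D$ with $t>0$ to a point of $D$ with $t<0$.

\begin{lemma}\label{lead}
Let $L$ be a link of type $(n_1,n_2,k)$.
\begin{enumerate}
\item It is a combination of monomials $x^ay^bz^l$ with $l\le k$, $a+l\le n_1$ and $b+l\le n_2$.
\item If it is monotone, it equals a unit times $x^{n_1-k}y^{n_2-k}z^k$ plus a combination of smaller monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic diagram of $L$ and smooth all its crossings. Each state is a monomial $x^ay^bz^l$ together with trivial circles. It meets $d$ at least $2l$ times, and it meets any arc from the first (resp.\ second) hole to the outer boundary at least $a+l$ (resp.\ $b+l$) times. This proves the first assertion.

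Suppose that $L$ is monotone, and consider the state in which every smoothing respects the orientations. In $P_r$ it consists of embedded increasing curves, each of which therefore crosses $d_r$ exactly once. These are $k$ nested arcs going around the hole and $n_r-k$ circles. So this state is $x^{n_1-k}y^{n_2-k}z^k$, and its coefficient is a unit.

In any other state, the two strands turn back at some crossing, say in $P_r$. Draw the radial segment of $P_r$ through this crossing. If it ends on $d$, extend it along $d$, in the direction of increasing $|t|$, until it reaches $\partial P$. By monotonicity exactly $n_r$ strands of the diagram cross this arc, and the smoothing removes two of them. The monomial of this state thus satisfies $a+l\le n_1-2$ or $b+l\le n_2-2$, in addition to the inequalities of the first assertion. Hence it is smaller.
\end{proof}

\begin{proposition}\label{span}
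A link crossing $R$ in at most $2k$ points is a $\Lambda$-linear combination of elements of $\B_k$. In particular $\B$ generates $S(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lead} and induction on the order, it suffices to show that a monomial $x^ay^bz^k\notin\B$ is equal in $S(X)$ to a combination of smaller ones.

\medskip
\emph{Case $k=0$.} Here $a\ge q$. Consider the link $x^{a-q}y^b\cup c$. Pushing $c$ into $V_1$ gives a monotone link of type $(a,b,0)$, which is a unit times $x^ay^b$ plus smaller monomials. Pushing $c$ into $V_2$ gives a link of type $(a-q,b+p,0)$. Its monomials have weight at most $pa+qb$ and degree less than $a$ in $x$, so they are smaller than $x^ay^b$.

\medskip
\emph{Case $k\ge1$.} Put $i=a+1$ and $j=b+1$, so that $pi+qj\ge pq$. Equality would force $q$ to divide $i$, with $0<i<q$. Hence $pi+qj>pq$.

Let $C=c\times[-1,1]$ be a thin annulus crossing $R$ along $c$, with coordinates $(t,s)$. We take $\theta_1=qt$ on the half $s\le0$, which lies in $V_1$, and $\theta_2=pt$ on the half $s\ge0$, which lies in $V_2$. For $\tau\in\R$, let $\alpha_\tau$ be the projection to $C$ of the broken line in $\R\times[-1,1]$ with vertices
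$$\Big(\frac{i-1/4}{q},\,-1\Big),\qquad\Big(\tau+\frac{\epsilon}{2},\,0\Big),\qquad\Big(\frac{j-1/4}{p},\,1\Big).$$
These arcs are embedded, being graphs over the coordinate $s$, and they have the same ends. The arcs $\alpha_0$ and $\alpha_1$ cross $R$ at the same point of $D$. Starting from this point, both halves of $\alpha_0$ are increasing.

We complete $\alpha_0$ to a monotone link. In $D\setminus c$, choose $k-1$ points with $t>0$ and $k$ points with $t<0$. In each $V_r$, join the end of $\alpha_0$ to one of the negative points by an increasing arc of less than a quarter turn. Then join the $k-1$ positive points to the other negative points by increasing arcs of less than one turn. The annulus $C$ meets each meridian disc in disjoint segments with only one end on the boundary, and these do not disconnect the disc. So the new arcs can be chosen to meet $C$ only at the ends of $\alpha_0$. By general position they are disjoint. Call their union $\beta$.

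The links $\alpha_\tau\cup\beta$ form an isotopy in $X$. Counting the passages through the angles $\theta_r=1/2$, we find that
\begin{itemize}
\item $\alpha_0\cup\beta$ is monotone of type $(i+k-1,\ j+k-1,\ k)$,
\item $\alpha_1\cup\beta$ has type $(|q-i|+k-1,\ |p-j|+k-1,\ k)$.
\end{itemize}
By Lemma \ref{lead}, the first link is a unit times $x^ay^bz^k$ plus smaller monomials. A monomial $x^{a'}y^{b'}z^l$ of the second link either has $l<k$, or has $l=k$ and
\begin{align*}
p(a'+1)+q(b'+1)&\le|pq-pi|+|pq-qj|\\
&=\max\big(|2pq-pi-qj|,\ |pi-qj|\big)<pi+qj.
\end{align*}
In both cases it is smaller than $x^ay^bz^k$.
\end{proof}

\section{Trace functions of the generators}

Let $S_{-1}(X)$ be the specialization of $S(X)\otimes\C$ at $A=-1$, which is an algebra under disjoint union. By \cite{bul97}, sending a link with components $L_i$ to the function $\rho\mapsto\prod_i(-\tr\rho(L_i))$ defines a surjective morphism of algebras $\Phi:S_{-1}(X)\to\C[\chi(X)]$.

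\begin{proposition}\label{traces}
The images under $\Phi$ of the elements of $\B$ are linearly independent.
\end{proposition}

\begin{proof}
For $\xi\in\C^*$ and $\eta\in\C$, put
$$U=\begin{pmatrix}\xi^p&\eta\\0&\xi^{-p}\end{pmatrix},\qquad V=\begin{pmatrix}\xi^q&0\\ \eta&\xi^{-q}\end{pmatrix}.$$
The relation $U^q=V^p$ holds if $\eta=0$. It holds for every $\eta$ if $\xi$ belongs to
$$Z=\{\xi:\ \xi^{2pq}=1,\ \xi^{2p}\ne1,\ \xi^{2q}\ne1\},$$
because $U$ and $V$ are then diagonalizable and $U^q=V^p=\xi^{pq}I$. The set $Z$ has $2(pq-p-q+1)$ elements.

A nontrivial linear relation would give an identity
$$\sum_{l=0}^kf_l(\tr U,\tr V)\,\tr(UV^{-1})^l=0$$
on all these representations, where $f_l(x,y)z^l$ is a combination of monomials of $\B$ and $f_k\ne0$. The monomials of $f_k$ have distinct weights; let $w$ be the largest. Then $g(\xi)=f_k(\xi^p+\xi^{-p},\xi^q+\xi^{-q})$ is a nonzero Laurent polynomial with exponents in $[-w,w]$, so it has at most $2w$ zeros.

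If $k=0$, taking $\eta=0$ shows that $g$ vanishes identically, a contradiction. If $k\ge1$, fix $\xi\in Z$ and let $\eta$ vary. As $\tr(UV^{-1})=\xi^{p-q}+\xi^{q-p}-\eta^2$ takes every value, we get $g(\xi)=0$. This is again a contradiction, since $2w<2(pq-p-q)<|Z|$.
\end{proof}

\section{Freeness of the skein module}

\begin{proposition}\label{free}
The family $\B$ is linearly independent over $\Lambda$ in $S(X)$.
\end{proposition}

Let us first deduce Theorem \ref{main}. By Propositions \ref{span} and \ref{free}, $\B$ is a basis of $S(X)$. By Proposition \ref{traces}, the surjection $\Phi$ sends it to a basis of $\C[\chi(X)]$. Thus $\Phi$ is an isomorphism and $S_{-1}(X)$ is reduced. Sending each $\sigma\in\B$ to $1\otimes\Phi(\sigma)$ gives an isomorphism $S(X)\otimes\C\simeq\C[A^{\pm1}]\otimes\C[\chi(X)]$ which specializes to $\Phi$.

\subsection{Evaluation in the sphere}

Define polynomials $T_n$ and $e_i$ by $T_n(\xi+\xi^{-1})=\xi^n+\xi^{-n}$ and $e_i(\xi+\xi^{-1})=(\xi^i-\xi^{-i})/(\xi-\xi^{-1})$. We apply polynomials to banded knots by taking parallel copies, and we use two standard facts.

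\begin{itemize}
\item Encircling a band colored by $e_i$ with a meridian multiplies it by $-A^{2i}-A^{-2i}$. The untwisted Hopf link colored by $e_i$ and $e_j$ has Kauffman bracket $(-1)^{i+j}(A^{2ij}-A^{-2ij})/(A^2-A^{-2})$. See \cite[Chapters 13 and 14]{lic}.
\item For coprime $a,b$, let $(na,nb)_T$ be $T_n$ applied to the curve of class $(a,b)$ on the torus. The product-to-sum formula \cite{fg} states that, in the skein algebra of the torus,
$$(a,b)_T(a',b')_T=A^{a'b-ab'}(a+a',b+b')_T+A^{ab'-a'b}(a-a',b-b')_T.$$
\end{itemize}

We let this algebra act on $S(V_1)=\Lambda[x]$, with $(1,0)$ parallel to $x$, $(0,1)$ bounding a disc and $K=(q,p)$ banded along the torus. We orient $S^3$ so that the product formula holds as written rather than with $A^{-1}$. It gives
$$(A^{2ab}-A^{-2ab})\,(a,b)_T=A^{ab}(0,b)_T(a,0)_T-A^{-ab}(a,0)_T(0,b)_T.$$
Writing $e_i$ for $e_i(x)$, we have $(a,0)_Te_i=e_{i+a}+e_{i-a}$ and, for even $b$, $(0,b)_Te_i=(A^{2bi}+A^{-2bi})e_i$. For even $b$ we thus obtain $(a,b)_Te_i=A^{ab}(A^{2bi}e_{i+a}+A^{-2bi}e_{i-a})$. Since $e_{2n+1}=1+T_2+T_4+\dots+T_{2n}$, this yields the cabling formula
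$$e_{2n+1}(K)\,e_i=\sum_{h=-n}^nA^{4pqh^2+4hpi}\,e_{i+2hq}.$$

For $\sigma\in S(X)$, let $J_n(\sigma)\in\Lambda$ be $A^2-A^{-2}$ times the bracket of $\sigma\cup e_{2n+1}(K)$ in $S^3$. If $m\sigma$ denotes the union of $\sigma$ with a meridian $m$ of $K$ close to $\partial X$, then
\begin{equation}\label{mer}
J_n(m\sigma)=-(A^{4n+2}+A^{-4n-2})\,J_n(\sigma).
\end{equation}
The curves $x$ and $y$ form a Hopf link. Using the cabling formula and completing the squares, we get
\begin{equation}\label{theta}
J_n\big(e_i(x)e_j(y)\big)=\kappa_{ij}\sum_{h=-n}^n\Big(A^{(2pqh+pi+qj)^2/pq}-A^{(2pqh+pi-qj)^2/pq}\Big),
\end{equation}
where $\kappa_{ij}=(-1)^{i+j}A^{-(p^2i^2+q^2j^2)/pq}$. In particular, for any $f\in\Lambda[x,y]$, the sequence $J_n(f)$ has an $A$-adic limit $J_\infty(f)$ in the ring of Laurent series $\Z((A))$.

\subsection{Independence of the generators}

\begin{lemma}\label{nonzero}
Let $f\in\Lambda[x,y]$ be nonzero, of degree less than $q$ in $x$. Then $J_n(f)\neq0$ for large $n$. If all its monomials have weight less than $pq-p-q$, then $J_\infty(f)\ne0$.
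\end{lemma}

\begin{proof}
As $e_i$ is monic of degree $i-1$, we can write $f=\sum\lambda_{ij}e_i(x)e_j(y)$, summing over pairs with $1\le i\le q$, $j\ge1$ and $\lambda_{ij}\ne0$. The largest value $w$ of $pi+qj$ is reached by a single pair, and $w-p-q$ is the largest weight in $f$.

By \eqref{theta}, each of $J_n(f)$ and $J_\infty(f)$ has the form $\sum_{N\ge0}g_NA^{N^2/pq}$, where $g_N$ collects the coefficients $\pm\kappa_{ij}\lambda_{ij}$ of the terms with $|2pqh+pi\pm qj|=N$. The exponents of $A$ in $g_N$ are bounded independently of $n$ and $N$, while the gaps between squares tend to infinity. So a nonzero $g_N$ with $N$ large cannot be cancelled by the others.

Take $N=2pqn+w$ with $n$ large. In $J_n(f)$ exactly one term contributes to $g_N$: the one given by the maximal pair, the sign $+$ and $h=n$. If $w<pq$ the same is true in $J_\infty(f)$, because the numbers $\pm pi\pm qj$ lie in $[-w,w]$, where only $w$ is congruent to $w$ modulo $2pq$.
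\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
Let $\B'$ and $\B'_k$ be the families obtained from $\B$ and $\B_k$ by replacing $z$ with $m$. We first show that $\B'$ is independent. A nontrivial relation reads $\sum_{l=0}^km^lf_l(x,y)=0$ with $f_k\ne0$. By \eqref{mer},
$$\sum_{l=0}^k(-A^{4n+2}-A^{-4n-2})^l\,J_n(f_l)=0\qquad\text{for all }n.$$
If $k=0$, this contradicts the first assertion of Lemma \ref{nonzero}. If $k\ge1$, multiplying by $A^{(4n+2)k}$ and letting $n$ tend to infinity gives $J_\infty(f_k)=0$, which contradicts the second.

Now let $E_k$ be the span of $\B_k$ in $S(X)\otimes_\Lambda\Q(A)$. The family $\B_0=\B'_0$ is a basis of $E_0$. Since $m$ crosses $R$ twice, Proposition \ref{span} gives $\B'_k\subset E_k$. So $E_k/E_0$ is generated by the finite family $\B_k\setminus\B_0$ and contains the independent family $\B'_k\setminus\B_0$, which has the same number of elements. The first family is therefore a basis of $E_k/E_0$. Hence $\B_k$ is independent for every $k$.
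\end{proof}

\end{document}
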